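\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem*{thmH}{Theorem H}
\newtheorem{prp}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fP}{\mathfrak{P}}

\begin{document}
\begin{center}
{\bf Lang's conjectures, class field towers, and the size of the uniform bound}\\
Claude. Autonomous unpublished manuscript
\end{center}

\medskip
Lang's conjecture implies a uniform bound for the number of points of a variety of general type over number fields of degree $d$, away from an exceptional set. We show that this bound can be forced to grow exponentially with $d$. We construct, unconditionally, a variety of general type and a sequence of number fields of degree $d\to\infty$ over which it has at least $c^d$ points, $c>1$, no matter which proper closed subset is removed. The points come from a class field tower. They are first found on the members of an explicit family of intersections of quadrics, and fibered powers then move them to a single variety.

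\section{Introduction}

Caporaso, Harris and Mazur \cite{chm} deduced from Lang's conjecture that the number of $K$-rational points on a curve of genus $g>1$ is bounded in terms of $g$ and $K$. Abramovich \cite{abr} extended this to higher dimension and showed that the field enters only through its degree; see also Abramovich--Voloch \cite{av} and, for curves, Pacelli \cite{pac}. These arguments use Noetherian induction, and they do not indicate how the bound varies with the degree. Proofs of the Bombieri--Lang conjecture have now been announced (see the introduction of \cite{ghx}), which makes the size of the bound a natural next question. Nothing below depends on those announcements.

\subsection{The uniform bound}
As in \cite{abr}, a variety is called {\em geometrically mordellic} (GeM) if all of its positive dimensional subvarieties, over an algebraic closure, are of general type. It need not be complete. The {\em weak Lang conjecture} asserts that the rational points of a positive dimensional variety of general type over a number field are not Zariski dense. The {\em geometric Lang conjecture} asserts that such a variety becomes GeM when a suitable proper closed subset is removed.

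Let $X\to B$ be a family of GeM varieties over a number field $k$. Theorem 3 of \cite{abr} derives from the weak Lang conjecture a number $N_d$ such that
\[
\sharp X_b(K)<N_d\qquad\text{whenever }[K:k]=d\text{ and }b\in B(K).
\]
Its other hypothesis, Conjecture H of \cite{chm}, was later proved by Abramovich.

\begin{thmH}[\cite{abr2}]
Let $X\to B$ be a dominant morphism of irreducible varieties in characteristic $0$, whose geometric generic fiber is irreducible, of positive dimension and of general type. For $m$ sufficiently large there is a dominant rational map from the main component of $X^m_B$ to a variety of general type, which is generically finite on the general fiber $(X_b)^m$.
\end{thmH}

\subsection{Lower bounds}
Galois orbits give curves with about $d$ points over fields of degree $d$, and products of curves then give any fixed power of $d$. I know of no earlier example of general type with faster than polynomial growth outside every proper closed subset. The last proviso is essential, since a single rational curve may carry infinitely many points.

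The closest earlier results concern linear equations in multiplicative groups. Erd\H os, Stewart and Tijdeman \cite{est} produced many solutions of $S$-unit equations by choosing a popular value of a linear form. Bloom, Sawin, Schildkraut and Zhelezov \cite{bssz} obtained exponentially many solutions of such equations from fields of bounded root discriminant. The underlying varieties in those works are rational.

Our arithmetic input, Lemmas \ref{tower} and \ref{circle}, is a version of the construction in OpenAI's disproof of the unit distance conjecture, as explained in \cite{unit}. That construction uses the towers of Hajir, Maire and Ramakrishna \cite{hmr} and a class group argument in the manner of Ellenberg and Venkatesh \cite{ev}. We prove both lemmas, since we need estimates for a growing set of primes. The new ingredients are an equation which is of general type and yet takes few values on these points, and the passage from a family to one variety.

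\subsection{Summary of results}
Let $T$ be the circle $x^2+y^2=1$ over $\Q$, and let $Y=T^n\subset\A^{2n}$. We study the fibers of $f=x_1^2+\dots+x_n^2$ on $Y$:
\[
X_t:\qquad x_1^2+y_1^2=\dots=x_n^2+y_n^2=1,\qquad x_1^2+\dots+x_n^2=t .
\]
For $n\ge2$ and $t\notin\{0,1,\dots,n\}$, this is a smooth variety of general type of dimension $n-1$ (Proposition \ref{gt}). All number fields are taken inside $\C$.

\begin{thm}\label{family}
Let $n$ be sufficiently large and put $s=\lfloor 2^{n/50}\rfloor$. There are totally real fields $K_1\subset K_2\subset\cdots$, of degrees $d_j=2^j$, with the following property. Let $P$ be any complex polynomial on $\A^{2n}$, of degree at most $2^{sd_j/6}$, which does not vanish identically on $Y$. Then there is $t\in K_j\setminus\{0,\dots,n\}$ such that
\[
\sharp\{z\in X_t(K_j): P(z)\neq0\}\ \ge\ 2^{\,nsd_j/10}.
\]
\end{thm}

Thus the growth is exponential in the degree of the field, with a base which is doubly exponential in the dimension. The subset removed from the total space may even vary with the field and have exponentially large degree.

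The phenomenon does not depend on letting the variety move.

\begin{thm}\label{single}
There exist a smooth projective variety $W$ of general type over a number field $k_0$, a constant $c>1$, and number fields $F_j\supset k_0$ with $[F_j:\Q]\to\infty$, such that for every proper closed subset $Z\subset W_{\Qb}$
\[
\sharp\bigl(W(F_j)\setminus Z\bigr)\ \ge\ c^{[F_j:\Q]}\qquad\text{for all sufficiently large }j.
\]
\end{thm}

Neither theorem assumes any conjecture. The geometric Lang conjecture is needed only to restate them in terms of GeM varieties.

\begin{cor}\label{gem}
Assume the geometric Lang conjecture. There is a family of GeM varieties over $\Q$ for which any bound $N_d$ as above satisfies $N_d>2^d$ whenever $d$ is a sufficiently large power of $2$. There is also a single GeM variety, and a constant $c>1$, for which $N_d>c^d$ for infinitely many $d$.
\end{cor}

In particular, if Lang's conjectures are true, then the uniform bound they provide is in general neither polynomial nor subexponential in $d$.

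I have not been able to decide whether the same is true for curves, or for complete GeM varieties. The examples here have large dimension, and those of Corollary \ref{gem} are only quasi-projective. The proof of Theorem \ref{single} does not give equations for $W$.

\section{Proof of Theorem \ref{family}}

We will find many points on $T$ with one common denominator $q$. The number of $n$-tuples of them is an $n$-th power. The number of values of $f$ on these tuples hardly depends on $n$, because all the summands share the denominator $4q^2$. This is useful because an equation of degree two on $T^n$ is already of general type, however large $n$ is.

\subsection{Preliminaries}
We recall a theorem of Khovanskii \cite{kh}. Let $F$ be a Laurent polynomial in $u_1,\dots,u_n$, $n\ge2$, whose Newton polytope has dimension $n$. Suppose that for every face $\Gamma$ of the polytope, including the polytope itself, the part $F_\Gamma$ of $F$ supported on $\Gamma$ has no common zero with its partial derivatives in $(\C^*)^n$. Then $\{F=0\}\subset(\C^*)^n$ is smooth and irreducible. Moreover, the residues of the forms
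\[
\frac{u^a}{F}\,\frac{du_1}{u_1}\wedge\dots\wedge\frac{du_n}{u_n},
\]
where $a$ runs over the interior lattice points of the polytope, are a basis of the holomorphic $(n-1)$-forms on any smooth projective model.

\begin{prp}\label{gt}
For $n\ge2$ and $t\in\C\setminus\{0,\dots,n\}$, the variety $X_t$ is smooth, irreducible and of general type.
\end{prp}

{\bf Proof.} The coordinates $u_i=x_i+\sqrt{-1}\,y_i$ identify $Y_\C$ with $(\C^*)^n$, and $4x_i^2=u_i^2+2+u_i^{-2}$. So $X_t$ is defined by
\[
F=\sum_{i=1}^n(u_i^2+u_i^{-2})+2n-4t .
\]
The Newton polytope is the convex hull of the vectors $\pm2e_i$. For a proper face we have $F_\Gamma=\sum_{i\in I}u_i^{2\epsilon_i}$, with $I\neq\emptyset$ and $\epsilon_i=\pm1$, and the derivative with respect to $u_i$, $i\in I$, vanishes nowhere. At a critical point of $F$ itself every $u_i^2$ is $\pm1$, so every $x_i^2$ is $0$ or $1$. Such a point does not lie on $X_t$.

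Khovanskii's theorem therefore applies. The points $0,e_1,\dots,e_n$ are interior to the polytope, so each $u_i$ is a ratio of two canonical forms. Hence the canonical map is birational onto its image. \qed

\subsection{A tower with many small primes}
Let $S$ be the set of the first $s$ primes congruent to $1$ modulo $4$, and let $q$ be their product. By the prime number theorem for progressions, $q\le s^{2s}$ for large $s$.

\begin{lem}\label{tower}
For $s$ sufficiently large there are an integer $\Delta>0$ with $11\Delta\le2^{s/20}$, and totally real fields $K_1\subset K_2\subset\cdots$ of degrees $d_j=2^j$ and discriminants $\Delta^{d_j/2}$, in which every $p\in S$ is unramified with all residue degrees at most $4$.
\end{lem}

{\bf Proof.} Put $\tau=\lceil\sqrt{8s+12}\,\rceil+4$. Let $\ell_1,\dots,\ell_\tau$ be the first $\tau$ primes congruent to $3$ modulo $4$. Let $K_1=\Q(\sqrt{\ell_1\cdots\ell_\tau})$, and let $\Delta$ be its discriminant. Then $\log\Delta=O(\sqrt s\log s)$, which gives the bound on $\Delta$. The primes of $S$ are unramified in $K_1$.

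Let $G$ be the Galois group of the maximal pro-$2$ extension of $K_1$ unramified at all places, finite and infinite. Let $\rho$ be its minimal number of generators. We use three classical facts (see \cite{koch}, \cite{nsw}).
\begin{enumerate}
\item By genus theory, $\rho\ge\tau-2$.
\item By Shafarevich's bound, $G$ has a presentation with $\rho$ generators and at most $\rho+\dim_{\mathbb F_2}\cO_{K_1}^*/\cO_{K_1}^{*2}=\rho+2$ relations.
\item By the Golod--Shafarevich theorem, a presentation of a nontrivial finite $2$-group on a minimal set of $\rho$ generators has more than $\rho^2/4$ relations.
\end{enumerate}
For each of the at most $2s$ primes of $K_1$ above $S$, choose a Frobenius element in $G$. Let $\overline G$ be the quotient of $G$ by the closed normal subgroup generated by the squares of these elements. Squares lie in the Frattini subgroup, so $\overline G$ still needs $\rho$ generators. It has a presentation with at most $\rho+2+2s$ relations. Since $(\rho-2)^2\ge8s+12$, we have $\rho+2+2s\le\rho^2/4$. Therefore $\overline G$ is infinite.

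Choose a descending chain of open subgroups starting with $\overline G$, each of index $2$ in the one before, and let $K_j$ be their fixed fields. These are unramified over $K_1$ at all places, so they are totally real and have the stated discriminants. A prime of $S$ has residue degree at most $2$ in $K_1$, and the residue degree grows by a factor of at most $2$ from $K_1$ to $K_j$. \qed

\subsection{Points on the circle}

\begin{lem}\label{circle}
Let $K$ be one of the fields of Lemma \ref{tower}, of degree $d$. There is a set $U\subset T(K)$ with $\sharp U\ge2^{sd/5}$ such that $2qx$ and $2qy$ lie in $\cO_K$ for all $(x,y)\in U$.
\end{lem}

{\bf Proof.} Let $L=K(\sqrt{-1})$, and denote by a bar its nontrivial automorphism over $K$. The discriminant of $L$ satisfies $|D_L|\le(4\Delta)^d$. Every ideal class contains an integral ideal of norm at most $|D_L|^{1/2}$, so the class number satisfies
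\[
h_L\le|D_L|\,\zeta_L(2)\le(4\Delta)^d\zeta(2)^{2d}\le(11\Delta)^d\le2^{sd/20}.
\]

The field $K$ has $r\ge sd/4$ primes above $S$. They all split in $L$, because $-1$ is a square modulo each $p\in S$. Choose one prime of $L$ above each, say $\fP_1,\dots,\fP_r$. Among the $2^r$ ideals
\[
\mathfrak a_\epsilon=\fP_1^{\epsilon_1}\cdots\fP_r^{\epsilon_r},\qquad\epsilon\in\{0,1\}^r,
\]
at least $2^r/h_L\ge2^{sd/5}$ lie in one ideal class. Fix one of these, $\mathfrak a_\delta$. For each $\mathfrak a_\epsilon$ in its class choose a generator $\alpha_\epsilon$ of $\mathfrak a_\epsilon\mathfrak a_\delta^{-1}$, and put $u_\epsilon=\alpha_\epsilon/\overline{\alpha}_\epsilon$.

The valuation of $u_\epsilon$ is $\epsilon_i-\delta_i$ at $\fP_i$, the opposite at $\overline\fP_i$, and zero elsewhere. Hence the $u_\epsilon$ are distinct, and $qu_\epsilon\in\cO_L$. Write $u_\epsilon=x+\sqrt{-1}\,y$ with $x,y\in K$. Then $x^2+y^2=u_\epsilon\overline u_\epsilon=1$. Both $2qx=qu_\epsilon+q\overline u_\epsilon$ and $2qy=(qu_\epsilon-q\overline u_\epsilon)/\sqrt{-1}$ are algebraic integers. \qed

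\subsection{Proof of theorem}
Apply the lemmas with $s=\lfloor2^{n/50}\rfloor$, and write $K=K_j$, $d=d_j$. All requirements below that $n$ be large are independent of $j$.

We first discard the unwanted points. The polynomial $P\cdot\prod_{a=0}^n(f-a)$ is nonzero on $Y$, of degree $D\le2^{sd/6}+2n+2$. In the coordinates $u_i$ it is a nonzero Laurent polynomial with all exponents in $[-D,D]$. By induction on the number of variables, it has at most $2nD(\sharp U)^{n-1}$ zeros in $U^n$. For large $n$ we have $4nD\le2^{sd/5}$. So the set
\[
E=\{z\in U^n: P(z)\ne0,\ f(z)\notin\{0,\dots,n\}\}
\]
has at least $\frac12\,2^{nsd/5}$ elements.

Next we count values. For $z\in U^n$ the number $4q^2f(z)$ lies in $\cO_K$. Since $K$ is totally real and $x_i^2+y_i^2=1$, all its conjugates lie in $[0,4nq^2]$. Two distinct integers with this property are incongruent modulo $M=4nq^2+1$. Indeed, their difference divided by $M$ has nonzero norm of absolute value less than $1$. Therefore $f$ takes at most $M^d\le(5nq^2)^d$ values on $U^n$.

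Finally $q^2\le s^{4s}\le2^{2ns/25}$. So some fiber of $f$ contains at least
\[
\frac{2^{nsd/5}}{2\,(5n)^d\,2^{2nsd/25}}\ \ge\ \frac{2^{3nsd/25}}{(10n)^d}\ \ge\ 2^{nsd/10}
\]
points of $E$, the last inequality holding once $2^{ns/50}\ge10n$. \qed

\section{From a family to a single variety}

\subsection{Proof of Theorem \ref{single}}
One would like to apply Theorem H to $Y\to\A^1$. However, the points we have found on $X_t$ might be concentrated on a proper subvariety which moves with $t$, and then their $m$-tuples would not be dense in the fibered power. We therefore first replace the fibers by the smallest subvarieties on which the points concentrate. The following standard fact shows that these are still of general type.

\begin{lem}\label{cover}
Let $X$ be a variety of general type over an algebraically closed field of characteristic $0$. Let $\cV\subset X\times H$ be a flat family of integral subvarieties over an irreducible variety $H$. If $\cV\to X$ is dominant, then the geometric generic fiber of $\cV\to H$ is of general type.
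\end{lem}

{\bf Proof.} We may assume the ground field is uncountable. Let $e$ be the fiber dimension. Take a general complete intersection $H'\subset H$ of dimension $\dim X-e$ through a very general point. Then $\cV_{H'}\to X$ is dominant and generically finite, so $\cV_{H'}$ is of general type. For very general $h\in H'$, the easy addition inequality $\kappa(\cV_{H'})\le\kappa(\cV_h)+\dim H'$ gives $\kappa(\cV_h)=e$. Such an $h$ is also very general in $H$. \qed

\medskip
Fix $n$ as in Theorem \ref{family}. Enumerate the polynomials over $\Qb$ which do not vanish identically on $Y$. Apply Theorem \ref{family} over $K_j$ to the product of the first $r_j$ of them, where $r_j\to\infty$ slowly enough. We obtain $t_j\in K_j\setminus\{0,\dots,n\}$ and finite sets $E_j\subset X_{t_j}(K_j)$, with $\sharp E_j\ge2^{nsd_j/10}$, such that
\begin{equation}\label{generic}
\text{every proper closed subset of $Y_{\Qb}$ is disjoint from $E_j$ for large $j$.}
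\end{equation}
We will pass to subsequences without changing notation. The degree of an affine variety means the degree of its projective closure.

\medskip
{\em Step 1: concentration.} Let $e$ be the least integer with the following property. Along some subsequence there are irreducible closed subvarieties $V_j\subset X_{t_j}$ over $\Qb$, of dimension $e$ and of bounded degree, such that $\sharp(E_j\cap V_j)/\sharp E_j$ is bounded below by a positive constant. The choice $V_j=X_{t_j}$ shows that $e$ exists, and $e\ge1$ because $\sharp E_j\to\infty$.

Fix such $V_j$ and replace $E_j$ by $E_j\cap V_j$. Property \eqref{generic} persists, and $\sharp E_j/2^{d_j}\to\infty$.

For an integer $D$, let $\eta_j(D)$ be the largest proportion of $E_j$ annihilated by a polynomial over $\Qb$ of degree at most $D$ which is not identically zero on $V_j$. We claim that
\begin{equation}\label{spread}
\eta_j(D)\to0\qquad\text{for every fixed }D.
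\end{equation}
By B\'ezout's theorem, such a polynomial cuts $V_j$ in a bounded number of components, of dimension $e-1$ and of bounded degree. If \eqref{spread} failed, one of these components would contain a fixed positive proportion of $E_j$ along a subsequence. This contradicts the minimality of $e$.

We draw two consequences. First, $V_j$ is defined over $K_j$ for large $j$. Otherwise it has a conjugate $V_j'\ne V_j$ over $K_j$, which also contains $E_j$. The set $V_j'$ is cut out by polynomials of degree at most $\deg V_j$. One of them is nonzero on $V_j$ and vanishes on all of $E_j$, contrary to \eqref{spread}.

Second, let $Q(z_1,\dots,z_m)$ be a polynomial over $\Qb$ of degree at most $D$ which is not identically zero on $V_j^m$. Then
\begin{equation}\label{power}
\sharp\{z\in E_j^m:Q(z)\neq0\}\ \ge\ (1-\eta_j(D))^m(\sharp E_j)^m .
\end{equation}
To see this, start from a point $(a_1,\dots,a_m)\in V_j(\Qb)^m$ at which $Q\neq0$. Replace $a_1,\dots,a_m$ in turn by elements of $E_j$, keeping the value of $Q$ nonzero. At each step there are at least $(1-\eta_j(D))\sharp E_j$ choices.

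\medskip
{\em Step 2: a new family of general type.} Integral subvarieties of $\mathbb P^{2n}$ of bounded degree have only finitely many Hilbert polynomials. So we may assume that the closures of the $V_j$ correspond to points $h_j$ of one Hilbert scheme over $\Q$. By Step 1, $h_j$ is $K_j$-rational.

Pass to a subsequence for which the Zariski closure $H$ of $\{h_j\}$ over $\Qb$ is minimal. Then $H$ is irreducible, and every dense open subset of $H$ contains $h_j$ for all large $j$. Replace $H$ by a dense affine open subset over which the fibers of the universal family are geometrically integral and meet $\A^{2n}$. Let $\cV\subset\A^{2n}\times H$ be the affine part of this family.

Each $\cV^m_H$ is flat over $H$ with integral fibers, so it is an irreducible affine variety. Its projection to $H$ is open, so the union of the fibers $V_j^m$ is dense in it. Taking $m=1$ shows that $\cV\subset Y\times H$. Taking $m=2$ shows that $f$ is constant on the fibers of $\cV\to H$. After shrinking $H$, we may therefore regard $f$ as a function on $H$.

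By \eqref{generic}, the map $\cV\to Y$ is dominant. In particular $f:H\to\A^1$ is dominant. Let $\Omega$ be an algebraic closure of $\Qb(t)$, and let $H_\Omega$ be an irreducible component of $H\times_{\A^1}\operatorname{Spec}\Omega$. These components are conjugate to one another, so the family over $H_\Omega$ dominates the geometric generic fiber of $Y\to\A^1$. That fiber is of general type by Proposition \ref{gt}. By Lemma \ref{cover}, so is the geometric generic fiber of $\cV\to H$.

\medskip
{\em Step 3: fibered powers.} Theorem H gives an integer $m\ge1$, a smooth projective variety $W$ of general type, and a dominant rational map
\[
w:\cV^m_H\dashrightarrow W
\]
which is generically finite on the general fiber over $H$. Hence there are a dense open set $\cV^\circ\subset\cV^m_H$ and an integer $b$ such that $w$ is regular on $\cV^\circ$ and the fibers of $\cV^\circ\to W\times H$ have at most $b$ points. Choose a number field $k_0$ over which all these data are defined, and put $F_j=k_0K_j$.

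Now let $Z\subset W_{\Qb}$ be a proper closed subset. The open set $\cV^\circ\setminus w^{-1}(Z)$ is dense in the affine variety $\cV^m_H$. So there is a nonzero regular function $Q$ which vanishes on its complement. This function is a polynomial of some degree $D$ in $z_1,\dots,z_m$, with coefficients in $\cO(H)$. For large $j$ it is not identically zero on $V_j^m$.

By \eqref{spread} and \eqref{power}, at least half of the points of $E_j^m\times\{h_j\}$ lie in $\cV^\circ\setminus w^{-1}(Z)$ when $j$ is large. These points are $F_j$-rational, and at most $b$ of them have the same image in $W$. Therefore, for large $j$,
\[
\sharp\bigl(W(F_j)\setminus Z\bigr)\ \ge\ \frac{(\sharp E_j)^m}{2b}\ \ge\ 2^{d_j}\ \ge\ c^{[F_j:\Q]},\qquad c=2^{1/[k_0:\Q]}.
\]
The variety $W$, the fields $F_j$ and the constant $c$ were all chosen before $Z$. \qed

\subsection{Proof of Corollary \ref{gem}}
Theorem 2 of \cite{abr} states that, under the geometric Lang conjecture, the exceptional sets of the fibers of a family of varieties of general type lie in one proper closed subset of the total space. Fix a large $n$ and apply this to a smooth projective model of $Y\to\A^1$ over a dense open subset of the line. It follows that the positive dimensional subvarieties of fibers of $f$ which are not of general type are not dense in $Y$. Their closure $Z$ is invariant under $\operatorname{Aut}(\C)$, so it is defined over $\Q$.

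Thus $Y\setminus Z$ is a family of GeM varieties over its image in $\A^1$. Apply Theorem \ref{family} to a fixed polynomial $P$ which vanishes on $Z$ but not on $Y$. This gives $N_d>2^{nsd/10}\ge 2^d$ for $d=2^j$ and $j$ large.

For the second assertion, apply Theorem \ref{single} with $Z$ the exceptional set of $W$. Its complement is a GeM variety over $k_0$. \qed

\subsection{Remarks}
The points of Theorem \ref{family} have bounded height: their coordinates have denominator $2q$, and all their conjugates lie in $[-1,1]$. For points of bounded height, exponential growth is the largest possible. Indeed, by Loher and Masser \cite{lm}, a number field of degree $d\ge2$ has $O(d\log d\cdot R^{2d})$ elements of absolute multiplicative height at most $R$, with an absolute implied constant. I do not know whether $N_d$ is always at most exponential.

The count in Theorem \ref{family} succeeds because many coordinates share one denominator and are subject to only one equation. This advantage is lost if one imposes the $n-1$ equations needed to cut out a curve. The growth of Pacelli's bound for curves will therefore require a different idea.

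\end{document}
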